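\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\lfor}{[\![}
\newcommand{\rfor}{]\!]}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\CT}{\operatorname{CT}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\out}{\mathrm{out}}
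\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Enumerative mirror symmetry by constant terms]
{Intrinsic enumerative mirror symmetry for $(\PP^2,E)$:\\ a proof by constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Garrel, Ruddat and Siebert proved that the rational plane curves maximally
tangent to a smooth cubic $E$ are counted by a period of the intrinsic mirror of
$(\PP^2,E)$, taken over a positive real Lefschetz thimble. We give a short proof
that needs no analytic approximation of the wall structure. A telescoping sum
over three formal charts writes the generating function of the curve counts as a
constant term, and the trinomial theorem evaluates it. Dirichlet's integral gives
the same series for the period. The argument also yields convergence, the
additive constant, and Takahashi's log mirror formula.
\end{abstract}

\maketitle
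\setcounter{tocdepth}{2}
\tableofcontents

\section{The curve counts are a constant term on the intrinsic mirror}

\subsection{Periods of the intrinsic mirror}
Since \cite{COGP}, enumerative mirror symmetry has meant an equality between a
generating function of rational curves on one space and a period integral on
another. In the intrinsic mirror construction of Gross and Siebert
\cite{GS19,GS22}, the second space is glued from curve counts on the first. The
task is then to find these counts again in the period.

Van Garrel, Ruddat and Siebert \cite{vGRS} did this for $\PP^2$ with a smooth
cubic $E$. They approximate the formal charts of the mirror by analytic ones and
control the positive real locus by a degenerate momentum map. They then cut a
real cylinder into one piece per chart, integrate to finite order, and pass to
the limit. Integration of wall functions over a real locus has since been applied
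to local $\PP^2$ in \cite{vGS}.

In our proof the wall structure stays formal. The mirror carries functions
$x_1,x_2,x_3$ with product $t^3$ whose sum is the superpotential $W$, and near
infinity it carries a distinguished monomial $w$. We observe that the product
$f_\out$ of the unbounded wall functions satisfies
\begin{equation}
\label{eq:key}
\log f_\out=3\sum_{i=1}^3\big\langle\log(w/x_i)\big\rangle_i,
\end{equation}
where $\langle\ \rangle_i$ is the constant term in the $i$-th of three charts.
The right-hand side can be evaluated without knowing any wall function: it comes
down to the coefficient of $a^db^d$ in $(1+a+b)^s$. The period, for its part, is
the area of an explicit region in a triangle.

Several ingredients have earlier sources. The invariance of the constant terms of
the powers of $W$ under wall crossing is known from \cite{ACGK}. It is related to
the mirror map in \cite{GRZ,BGL,GRZZ}, and the formula for $w$ that we recover in
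Corollary~\ref{cor:mirror map} is \cite[Thm.\,1.1]{GRZ}. We apply the same
principle, in essence Jacobi's residue formula, with a logarithm inserted.
Collecting the wall functions on a round trip through the charts is also the idea
of \cite[Prop.\,4.3]{vGRS}, and constant terms of logarithms occur in the period
formula of \cite{RS}. The Mellin--Barnes method of \S\ref{sec:real} is classical.
The step we have not found in the literature is \eqref{eq:key}.

\subsection{Outline and main result}

\subsubsection*{Curve counts and hypergeometric series (\S\ref{sec:tak})}
We define the invariants $N_d$ and the series $I_1,I_2$ of Takahashi's conjecture.

\subsubsection*{The mirror family (\S\ref{sec:mirror})}
We recall the charts of the mirror and state what we take from the literature.
These are general facts on theta functions \cite{GHS,GS22}, the shape of $W$
\cite{CPS}, and the enumerative meaning of $f_\out$ \cite{Gr20}. All of them are
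also inputs to \cite{vGRS}, and none involves a period or a formula for the $N_d$.

\subsubsection*{Constant terms and the mirror map (\S\ref{sec:CT} and
\S\ref{sec:canonical})}
One residue computation gives both $w$ as a function of $W$ and the right-hand
side of \eqref{eq:key}.

\subsubsection*{The real thimbles (\S\ref{sec:real})}
Their area is $I_2-3\zeta(2)$.

\subsubsection*{Main result (\S\ref{sec:main})}
We prove \eqref{eq:key} and obtain \cite[Thm.\,1.1]{vGRS} in the following form.

\begin{theorem}
\label{thm:main}
Let $\Omega_t$ be the normalized volume form on the intrinsic mirror of the
maximal degeneration of $(\PP^2,E)$, and let $\Gamma_t$ be the positive real
Lefschetz thimble with boundary on $w=1$. Then $\sum N_dt^{3d}$ converges near
$t=0$, and for small $t>0$
\[
\int_{\Gamma_t}\Omega_t=\frac12\log^2(t^3)-3\zeta(2)+\sum_{d=1}^\infty N_d\,t^{3d}.
\]
\end{theorem}

\begin{remark}
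The identity extends to complex $t$ by holomorphic continuation. The value
$-3\zeta(2)$ is stated in \cite[Rem.\,1.2]{vGRS} with a reference to the method of
\cite{AGIS}; here it needs no separate argument. Our proof relies on the explicit
equations of this mirror, whereas the cylinder integral of
\cite[Prop.\,4.3]{vGRS} applies to more general wall structures.
\end{remark}

Takahashi's conjecture follows in \S\ref{sec:cor}.

\section{Takahashi's conjecture}
\label{sec:tak}

\subsection{$A$-model}
For $d\ge1$, consider genus $0$ stable log maps of degree $d$ to $(\PP^2,E)$ with
one marked point, of contact order $3d$. Their moduli space has virtual dimension
zero, and $N_d\in\QQ$ is the degree of its virtual class.

\subsection{The hypergeometric series}
Put $\gamma(s)=\Gamma(1+3s)/\Gamma(1+s)^3$. For integers $d\ge0$,
\begin{equation}
\label{eq:gamma}
\gamma(d)=\frac{(3d)!}{(d!)^3},\qquad
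\gamma'(d)=3\gamma(d)\sum_{j=d+1}^{3d}\frac1j.
\end{equation}
The series
\[
\varpi_0=\sum_{d\ge0}\gamma(d)z^d,\qquad
\varpi_1=\sum_{d\ge1}\gamma'(d)z^d,\qquad
\lambda=\sum_{d\ge1}\frac{\gamma(d)}{d}z^d
\]
converge for $|z|<1/27$. Define
\begin{equation}
\label{eq:I}
I_1=\log z+\lambda,\qquad
I_2=\frac12\log^2z+\sum_{d\ge1}\frac{\partial}{\partial r}
\Big(\frac{\gamma(r)z^r}{r}\Big)\Big|_{r=d}.
\end{equation}
With $\theta=z\,\diff/\diff z$ we have $\theta I_1=\varpi_0$ and
$\theta I_2=\varpi_0\log z+\varpi_1$. The logarithms cancel in
$I_2-\frac12I_1^2$, which is thus a convergent power series vanishing at $z=0$.
It satisfies
\begin{equation}
\label{eq:thetaI}
\theta\big(I_2-\tfrac12I_1^2\big)=\varpi_1-\lambda\varpi_0.
\end{equation}

\subsection{The conjecture}
By the method of Frobenius and the recursion
$(r+1)^2\gamma(r+1)=3(3r+1)(3r+2)\gamma(r)$, the functions $1,I_1,I_2$ are the
standard solutions of the Picard--Fuchs equation
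$\{\theta^3-3z\theta(3\theta+1)(3\theta+2)\}I=0$. Takahashi
\cite[Conj.\,1.10, Rem.\,1.11]{T} predicted that, in the coordinate $q=-e^{I_1}$,
\begin{equation}
\label{eq:tak}
I_2=\frac12\log^2(-q)+\sum_{d\ge1}N_d\,(-q)^d.
\end{equation}
Gathmann \cite[Expl.\,2.2]{Ga} proved this with his recursion for relative
Gromov--Witten invariants. We use neither his result nor the differential
equation.

\section{The intrinsic mirror family}
\label{sec:mirror}

\subsection{The degeneration and its affine manifold}
We work with the degeneration of \cite[\S3]{vGRS}. Its total space $\shY$ is a
small resolution of the three nodes of the hypersurface $XYZ=s(U+F)$ in
$\PP(1,1,1,3)\times\AA^1_s$, where $F(X,Y,Z)$ is a general cubic. The boundary
consists of the fiber $s=0$ and the divisor $\shE=V(U)$. The canonical wall
structure of \cite{GS22} defines the mirror family
$\shX\to\operatorname{Spec}\CC\lfor t\rfor$, where a curve class $A$ is recorded
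as $t^{A\cdot\shE}$.

The tropicalization of $\shY$ is the cone over an integral affine surface $B$ with
singularities. It consists of a triangle $\sigma_0$, with vertices $e_1,e_2,e_3$
and interior lattice point $e_0=\frac13(e_1+e_2+e_3)$, and a half-strip on each
edge of $\sigma_0$. The half-strips have a common primitive direction $e_\infty$
and meet along the rays $\rho_i=e_i+\RR_{\ge0}e_\infty$. We read $i\in\{1,2,3\}$
cyclically and orient $B$ by this cyclic order. The affine structure across
$\rho_i$ is given by
\[
e_{i-1}+e_{i+1}=2e_i-3e_\infty,
\]
and the curve in $\shY$ corresponding to $\rho_i$ has intersection number $3$ with
$\shE$. We write $\chi^m$ for the monomial with exponent $m$, and put
\[
w=\chi^{e_\infty},\qquad Q=(t/w)^3.
\]

\subsection{The asymptotic charts}
Modulo any power of $t$ there are finitely many walls, and far from $\sigma_0$
they are all parallel to $e_\infty$. The functions on these unbounded walls are
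power series in $t/w$ with constant term $1$. Let $f_i$ be the product of those on
$\rho_i$, and $g_i$ the product of those strictly between $\rho_i$ and
$\rho_{i+1}$.

Along $\rho_i$ put $u_i=\chi^{e_{i+1}-e_i}$ and $v_i=\chi^{e_{i-1}-e_i}$. By the
gluing construction of \cite{GHS}, the $t$-adic completion of $\shX$ is covered,
away from the compact component of the central fiber, by three charts with rings
\begin{equation}
\label{eq:chart}
R_i=\CC[w^{\pm1},u_i,v_i]\lfor t\rfor\big/(u_iv_i-Qf_i).
\end{equation}
Consecutive charts are glued along
\begin{equation}
\label{eq:glue}
\CC[w^{\pm1},u_i^{\pm1}]\lfor t\rfor=\CC[w^{\pm1},v_{i+1}^{\pm1}]\lfor t\rfor,
\qquad u_iv_{i+1}=g_i^{-1}.
\end{equation}
The $N_d$ enter only through the correspondence \cite[Thm.\,2]{Gr20}, see also
\cite[(3.11)]{GS22}:
\begin{equation}
\label{eq:fout}
f_\out:=\prod_{i=1}^3f_ig_i\qquad\text{satisfies}\qquad
\log f_\out=\sum_{d\ge1}3d\,N_d\,Q^d.
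\end{equation}

\subsection{Theta functions and the volume form}
Each integral point $p$ of the cone over $B$ has a theta function $\vartheta_p$.
Write $\vartheta_j=\vartheta_{e_j}$ for $j=0,\dots,3$, which have degree one, and
$W=\vartheta_{e_\infty}$, which has degree zero. We use the following
facts.\footnote{The papers \cite{CPS,Gr20,Gr22} present the wall structure
algorithmically, with the singular points of $B$ moved from the vertices into the
edges of $\sigma_0$. We quote their results in the form in which \cite{vGRS} uses
them.}
\begin{enumerate}
\item[(F1)]
The $\vartheta_p$ are a $\CC\lfor t\rfor$-basis of the homogeneous coordinate ring
of $\shX$. Modulo $t$, the function $\vartheta_p$ equals $\chi^p$ on the
components whose cone contains $p$, and vanishes on the others \cite{GHS,GS22}.
\item[(F2)]
Let $\delta$ be the piecewise linear function with $\delta|_{\sigma_0}=0$ and
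$\delta(e_\infty)=1$, and give $t^k\chi^m$ the weight $k+\delta(m)$. Wall functions
have weight zero by balancing \cite[Cor.\,2.30]{ACGS}. Hence the weight grades the
coordinate ring compatibly with the charts, and $\vartheta_p$ has weight
$\delta(p)$ \cite[Thm.\,4.4.3]{GHS}.
\item[(F3)]
The triangle $\sigma_0$ is a single chamber, and in its chart
$W=t\sum_{i=1}^3\chi^{e_i-e_0}$ \cite[Cor.\,7.9]{CPS}. In the charts
\eqref{eq:chart}, $W/w$ is a power series in $t/w$ with constant term $1$, the same
for all $i$ \cite[Thm.\,5.12]{CPS}, \cite[Thm.\,1]{Gr22}.
\item[(F4)]
The forms $\dlog\chi^{m_1}\wedge\dlog\chi^{m_2}$, for oriented lattice bases
$m_1,m_2$, are preserved by wall crossing. They glue to a section $\Omega$ of the
relative dualizing sheaf of the completed family, the normalized volume form
\cite{RS}. In particular, $\Omega=\dlog w\wedge\dlog u_i$ on \eqref{eq:glue}.
\end{enumerate}
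All differentials are taken with $t$ fixed. The following description is the
starting point of \cite[\S4]{vGRS}; we derive it for completeness.

\begin{lemma}
\label{lem:equations}
The family $\shX$ is cut out of $\PP^3\times\AA^1$ by
$\vartheta_1\vartheta_2\vartheta_3=\vartheta_0^3$ and
$W\vartheta_0=t(\vartheta_1+\vartheta_2+\vartheta_3)$. In terms of
$x_i=t\vartheta_i/\vartheta_0$,
\[
x_1x_2x_3=t^3,\qquad W=x_1+x_2+x_3,\qquad \Omega=\dlog x_i\wedge\dlog x_{i+1}.
\]
\end{lemma}

\begin{proof}
In the chart of $\sigma_0$ the weight is the order in $t$, so
$\vartheta_j=\chi^{e_j}$ there. By (F1), both
$\vartheta_1\vartheta_2\vartheta_3-\vartheta_0^3$ and $W\vartheta_0$ are divisible
by $t$. The first has weight zero and therefore vanishes. The second has weight
one, so it is $t$ times a linear combination of $\vartheta_0,\dots,\vartheta_3$,
and (F3) gives the coefficients. The two relations define the central fiber, hence
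by flatness they define $\shX$.

By adjunction, the dualizing sheaf is generated by the Poincar\'e residue
$\dlog x_1\wedge\dlog x_2$. So $\Omega$ is this form times a global function, an
element of $\CC[W]\lfor t\rfor$. This ring injects into the chart of $\sigma_0$,
where the factor is $1$.
\end{proof}

The equations are polynomial, so they define complex surfaces $\shX_t$ with volume
forms $\Omega_t$. By (F1), $\vartheta_i$ has no zero on the $i$-th asymptotic
chart, and the ratios $a_i=\vartheta_{i+1}/\vartheta_i$ and
$b_i=\vartheta_{i-1}/\vartheta_i$ are elements of $R_i$ with
\begin{equation}
\label{eq:ab}
a_i\equiv u_i,\quad b_i\equiv v_i\pmod t,\qquad\qquad a_ib_{i+1}=1.
\end{equation}

\section{Constant terms and the period integral}
\label{sec:period}

From now on $z=(t/W)^3$.

\subsection{Constant terms in an asymptotic chart}
\label{sec:CT}
Fix $i$ and drop it from the notation. Put $S=\CC[w^{\pm1}]\lfor t\rfor$ and let
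\[
\widehat R=S\lfor u,v\rfor/(uv-Qf)
\]
be the completion of \eqref{eq:chart} at $\maxid=(u,v,t)$. Every $h\in\widehat R$
has a unique expansion $h=h_0+\sum_{n\ge1}(h_nu^n+h_{-n}v^n)$ with coefficients in
$S$. Its \emph{constant term} is $\langle h\rangle=h_0$. This operation is
$S$-linear, and it is continuous because $\langle\maxid^k\rangle\subseteq t^kS$.
Substituting $v=Qf/u$ embeds $\widehat R$ into the domain
\[
L=\CC[w^{\pm1}](\!(u)\!)\lfor t\rfor
\]
and turns $\langle h\rangle$ into the coefficient of $u^0$. The same holds with $u$
and $v$ exchanged.

By Lemma~\ref{lem:equations} and \eqref{eq:ab}, the function $x=x_i$ is a unit of
$\widehat R$, and
\begin{equation}
\label{eq:x}
x=\frac{W}{1+a+b}\in w\,(1+\maxid),\qquad x^3ab=t^3.
\end{equation}

\begin{proposition}
\label{prop:CT}
For every power series $H\in\CC\lfor a,b\rfor$,
\[
\langle H\rangle\,\dlog w=
\sum_{d\ge0}\,[a^db^d]\big((1+a+b)^{3d}H\big)\cdot z^d\,\dlog W.
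\]
\end{proposition}

\begin{proof}
For $h\in L$ let $\CT(h)\in\CC\lfor t\rfor$ be the coefficient of $w^0u^0$. Both $x$
and $a$ are units of $L$, and by (F4) and Lemma~\ref{lem:equations},
\[
\Omega=\dlog w\wedge\dlog u=\dlog x\wedge\dlog a.
\]
The first expression shows that $\CT(h)=0$ whenever $h\,\Omega$ is exact. The second
shows that $x^ma^l\,\Omega$ is exact for $(m,l)\neq(0,0)$. Now
$x^na^jb^k=t^{3k}x^{n-3k}a^{j-k}$ by \eqref{eq:x}. Hence $\CT(x^na^jb^k)$ equals
$t^n$ if $n=3j=3k$, and is zero otherwise. Expanding $W^nH=x^n(1+a+b)^nH$ in powers
of $a$ and $b$, we find for all $n\in\ZZ$
\[
\CT(W^nH)=
\begin{cases}
t^{3d}\,[a^db^d]\big((1+a+b)^{3d}H\big)&\text{if }n=3d\ge0,\\
0&\text{otherwise.}
\end{cases}
\]

Since $W\equiv w$ modulo $t$, there is a $t$-adically convergent expansion
$\langle H\rangle\dlog w=\sum_n\kappa_nW^{-n}\dlog W$ with
$\kappa_n\in\CC\lfor t\rfor$. Multiply it by $W^n$ and take the residue in $w$. The
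forms $W^m\dlog W$ for $m\ne0$ are exact, and so is $\dlog W-\dlog w$. Thus
$\kappa_n=\CT(W^nH)$.
\end{proof}

\subsection{The canonical coordinate}
\label{sec:canonical}

\begin{corollary}
\label{cor:mirror map}
We have
\[
w=We^{-\lambda(z)/3},\qquad
3\big\langle\log(w/x)\big\rangle=\frac{\varpi_1(z)}{\varpi_0(z)}-\lambda(z).
\]
In particular, $Q=ze^{\lambda(z)}=e^{I_1(z)}$.
\end{corollary}

\begin{proof}
The trinomial theorem gives
\[
[a^db^d](1+a+b)^s=\frac{s(s-1)\cdots(s-2d+1)}{(d!)^2}.
\]
By \eqref{eq:gamma}, this polynomial has value $\gamma(d)$ and derivative
$\gamma'(d)/3$ at $s=3d$. Proposition~\ref{prop:CT} for $H=1$ and for
$H=\log(1+a+b)$ therefore reads
\[
\dlog w=\varpi_0\,\dlog W,\qquad
3\big\langle\log(1+a+b)\big\rangle\,\dlog w=\varpi_1\,\dlog W.
\]
As $\dlog z=-3\dlog W$, the first equation says that $\log(w/W)+\lambda/3$ does not
depend on $w$. It is a power series in $t/w$ without constant term, so it vanishes.
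The second equation now gives the other claim, because $w/x=(w/W)(1+a+b)$.
\end{proof}

Thus the formal monomial $w$ converges to a holomorphic function on $|W|>3|t|$.

\subsection{Positive real locus}
\label{sec:real}
For $t>0$, the positive real locus of $\shX_t$ is
\[
\shX_t^>=\{(x_1,x_2,x_3)\in\RR_{>0}^3\mid x_1x_2x_3=t^3\},
\]
oriented by $\Omega_t$. On it, $W$ is a proper, strictly convex function of
$(\log x_1,\log x_2)$ with minimum $3t$. Its sublevel sets are discs, the positive
real Lefschetz thimbles. By Corollary~\ref{cor:mirror map}, for small $t$ the one
bounded by $w=1$ is
\begin{equation}
\label{eq:thimble}
\Gamma_t=\{W\le tz_t^{-1/3}\},\qquad\text{where }z_t\in(0,1/27)\text{ solves }
e^{I_1(z_t)}=t^3.
\end{equation}

\begin{proposition}
\label{prop:area}
For a real number $0<z<1/27$, the integral of $\Omega_t$ over
$\{W\le tz^{-1/3}\}\subset\shX_t^>$ is $I_2(z)-3\zeta(2)$.
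\end{proposition}

\begin{proof}
Call the integral $\Pi(z)$. It is continuous for $z>0$ and zero for $z\ge1/27$. The
functions $p_i=x_i/W$ identify $\shX_t^>$ with the open triangle
$\Delta=\{p_i>0,\ p_1+p_2+p_3=1\}$. The domain of integration becomes
$\{p_1p_2p_3\ge z\}$, and
\[
3\,\Omega_t=\dlog\frac{p_1}{p_3}\wedge\dlog\frac{p_2}{p_3}
=\frac{\diff p_1\wedge\diff p_2}{p_1p_2p_3}.
\]
For $\Re s>0$, Fubini's theorem and Dirichlet's integral give
\[
M(s):=\int_0^\infty\Pi(z)z^{s-1}\diff z
=\frac1{3s}\int_\Delta(p_1p_2p_3)^{s-1}\diff p_1\diff p_2
=\frac{\Gamma(s)^3}{\Gamma(1+3s)}.
\]
By the reflection formula and the identity $\sin3y=3\sin y-4\sin^3y$,
\begin{equation}
\label{eq:M}
M(s)=\frac1{s^3\gamma(s)}
=\frac{\gamma(-s)}{s}\Big(\frac{\pi^2}{\sin^2\pi s}-\frac{4\pi^2}3\Big).
\end{equation}

Stirling's formula gives $\gamma(s)\sim\sqrt3\cdot27^s/(2\pi s)$ as $|s|\to\infty$
in $\Re s\ge0$. Use the first expression in \eqref{eq:M} for $\Re s\ge0$ and the
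second for $\Re s\le0$. Since $27z<1$, we get $M(s)z^{-s}=O(|s|^{-2})$ on the line
$\Re s=1$ and on the arcs $|s|=n+\frac12$, $n\in\ZZ_{>0}$, to its left. So the
Mellin inversion integral
$\Pi(z)=\frac1{2\pi i}\int_{\Re s=1}M(s)z^{-s}\diff s$ is the sum of the residues at
$s=0,-1,-2,\dots$

As $\gamma(s)=1+3\zeta(2)s^2+O(s^3)$, the residue at $0$ is
$\frac12\log^2z-3\zeta(2)$. At $s=-d$ the bracket in \eqref{eq:M} is
$(s+d)^{-2}+O(1)$, so the residue is $\partial_r\big(\gamma(r)z^r/r\big)|_{r=d}$.
Comparison with \eqref{eq:I} finishes the proof.
\end{proof}

\subsection{Main computation: Telescoping the wall functions}
\label{sec:main}
It remains to prove \eqref{eq:key}. We compare the coordinates $a_i,b_i$, which glue
without correction, with the coordinates $u_i,v_i$, which glue by the wall functions.

\begin{proposition}
\label{prop:telescope}
$\displaystyle\log f_\out=3\sum_{i=1}^3\big\langle\log(w/x_i)\big\rangle_i$.
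\end{proposition}

\begin{proof}
We first work in one completed chart $\widehat R$. In
$\widehat R/(u)=\CC[w^{\pm1}]\lfor v\rfor[t]/(t^3)$ we have $ab=0$ by \eqref{eq:x}.
There $b$ is $v$ plus a nilpotent element, so it is not a zero divisor. Hence
$a=u\alpha$ with $\alpha\in\widehat R$, and reducing \eqref{eq:ab} modulo $(v,t)$
shows $\alpha\in1+(v,t)$. Likewise $b=v\beta$ with $\beta\in1+(u,t)$. Dividing
$ab=(t/x)^3$ by $uv=(t/w)^3f$ gives $\alpha\beta f=(w/x)^3$. Therefore
\begin{equation}
\label{eq:node}
\langle\log\alpha_i\rangle_i+\langle\log\beta_i\rangle_i+\log f_i
=3\big\langle\log(w/x_i)\big\rangle_i.
\end{equation}

Next we work on the overlap \eqref{eq:glue}. There $\alpha_i=a_i/u_i$ and
$\beta_{i+1}=b_{i+1}/v_{i+1}$ are congruent to $1$ modulo $t$, so their logarithms
lie in the ring of the overlap. By \S\ref{sec:CT}, $\langle\log\alpha_i\rangle_i$ is
the coefficient of $u_i^0$ in $\log\alpha_i$, and
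$\langle\log\beta_{i+1}\rangle_{i+1}$ is the coefficient of $v_{i+1}^0$ in
$\log\beta_{i+1}$. These two coefficient maps agree, since $v_{i+1}=(g_iu_i)^{-1}$
with $g_i\in S$. From $a_ib_{i+1}=1$ we get $\alpha_i\beta_{i+1}=g_i$, and so
\begin{equation}
\label{eq:edge}
\langle\log\alpha_i\rangle_i+\langle\log\beta_{i+1}\rangle_{i+1}=\log g_i.
\end{equation}
Sum \eqref{eq:node} over $i$ and insert \eqref{eq:edge}. The left-hand side becomes
$\sum_i\log(f_ig_i)=\log f_\out$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:fout}, Proposition~\ref{prop:telescope} and
Corollary~\ref{cor:mirror map} give
\begin{equation}
\label{eq:dN}
\sum_{d\ge1}d\,N_d\,Q^d=\frac{\varpi_1}{\varpi_0}-\lambda,\qquad Q=ze^{\lambda},
\end{equation}
in $\CC\lfor z\rfor$. Multiply by $\varpi_0=\theta\log Q$ and compare with
\eqref{eq:thetaI}. This shows that the two sides of
\begin{equation}
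\label{eq:final}
\sum_{d\ge1}N_d\,Q^d=I_2-\tfrac12I_1^2
\end{equation}
have the same derivative. Both vanish at $z=0$, so \eqref{eq:final} holds. Its
right-hand side converges and $z\mapsto Q$ is biholomorphic near $0$, so
$\sum N_dQ^d$ converges near $Q=0$.

Now evaluate at $z=z_t$, where $Q=t^3$ and $I_1=\log(t^3)$. By \eqref{eq:thimble} and
Proposition~\ref{prop:area},
\[
\int_{\Gamma_t}\Omega_t=I_2(z_t)-3\zeta(2)
=\frac12\log^2(t^3)-3\zeta(2)+\sum_{d\ge1}N_d\,t^{3d}.\qedhere
\]
\end{proof}

\begin{remark}
As a check, the right-hand side of \eqref{eq:dN} is
$9z+\frac{243}2z^2+2109z^3+\cdots$, and $z=Q-6Q^2+9Q^3+\cdots$. This returns the
known values $N_1=9$, $N_2=135/4$ and $N_3=244$.
\end{remark}

\subsection{Corollary: Takahashi's formula}
\label{sec:cor}

\begin{corollary}
Takahashi's conjecture \eqref{eq:takcopy} holds:
\begin{equation}
\label{eq:takcopy}
I_2=\frac12\log^2(-q)+\sum_{d\ge1}N_d\,(-q)^d.\tag{\ref*{eq:tak}}
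\end{equation}
\end{corollary}

\begin{proof}
Since $-q=e^{I_1}=Q$, this is \eqref{eq:final}.
\end{proof}

The derivation of \eqref{eq:final} did not use \S\ref{sec:real}. Takahashi's formula
thus follows from the wall structure by formal algebra alone.

\end{document}
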